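\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts}
\def\ZZ{{\mathbb Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}
\title{Minimum Joins and Short Cycle Covers of Cubic Graphs and Graphs with Minimum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Tarsi conjectured that every bridgeless graph with $m$ edges has a cycle cover of length at most $7m/5$. We prove the bound $14m/9\approx1.556m$ for bridgeless cubic graphs and the bound $43m/27\approx1.593m$ for bridgeless graphs with minimum degree at least three. The best previous bounds for these classes were $212m/135\approx1.570m$ and $29m/18\approx1.611m$, respectively.
\end{abstract}

\section{Introduction}

A {\em cycle} is a set of edges in which every vertex has even degree. A {\em cycle cover} of a graph is a collection of cycles whose union is the whole edge set, and its {\em length} is the sum of the sizes of these cycles. According to the Shortest Cycle Cover Conjecture~\cite{AT}, length $7m/5$ suffices for every bridgeless graph with $m$ edges. This statement implies the Cycle Double Cover Conjecture~\cite{JT}. A proof of the latter appeared in 2026 (see~\cite{Oum}); it plays no role here.

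For general bridgeless graphs, Alon and Tarsi~\cite{AT} and Bermond, Jackson and Jaeger~\cite{BJJ} proved the bound $5m/3$. Better constants are known when vertices of degree two are excluded. Extending the work of Fan~\cite{Fan94}, Kaiser, Kr\'al', Lidick\'y, Nejedl\'y and \v S\'amal~\cite{KKLNS} obtained $34m/21$ for cubic graphs and $44m/27$ for loopless graphs with minimum degree three. The cubic bound was lowered to $29m/18$ by Fan~\cite{Fan17}, to $8m/5$ by Candr\'akov\'a and Luko\v tka~\cite{CL}, and to $212m/135$ by Luko\v tka~\cite{Luk}, who also proved $47m/30$ for cyclically $4$-edge-connected cubic graphs. For minimum degree three, Fan~\cite{Fan17} proved $218m/135$ in the loopless case, and Song and Zhu~\cite{SZ} proved $29m/18$ with loops allowed.

We improve the best bound in both classes. Every bridgeless cubic graph has a cycle cover of length at most $14m/9$ (Theorem~\ref{thm-cubic}), and every bridgeless graph with minimum degree at least three, possibly with loops and parallel edges, has one of length at most $43m/27$ (Theorem~\ref{thm-mindegree}). In both cases three cycles are enough. We do not improve the constant $5/3$ for general graphs.

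The two bounds were previously available only under additional hypotheses. The bound $14m/9$ was known for cubic graphs without $5$-circuits~\cite{CL}, and it follows from the Fan--Raspaud Conjecture on three perfect matchings with empty intersection~\cite{FR,MRTZ}. The bound $43m/27$ is smaller than the bound $8m/5$ that would follow from Tutte's $5$-Flow Conjecture~\cite{JRT}.

We keep the framework of~\cite{Fan94,KKLNS}: contract a large cycle, color the remaining edges by a nowhere-zero flow, and average over several covers. The earlier proofs bound the size of a color class by making it acyclic. We use minimum $T$-joins instead, and the new ingredients are two estimates on their size (Lemmas~\ref{lm-bridgeless} and~\ref{lm-even}), both derived from a structure theorem of Seb\H o~\cite{Sebo}. With these estimates there is no need to avoid $5$-circuits, which were the obstacle in~\cite{CL,Luk}.

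Section~\ref{sec-prelim} collects the tools and proves the two estimates. Section~\ref{sec-intermezzo} illustrates the method on Fan's bound $29m/18$. Cubic graphs are treated in Section~\ref{sec-cubic}, and graphs with minimum degree three in Section~\ref{sec-mindegree}.

\section{Preliminaries}
\label{sec-prelim}

Loops and parallel edges are allowed. Every edge has two {\em ends}, and the degree of a vertex is the number of ends at it. We often identify a subgraph with its edge set. Deletion and contraction of a set $E$ of edges are denoted by $G\setminus E$ and $G/E$. A {\em circuit} is a connected $2$-regular subgraph. A graph is {\em $5$-odd-connected} if none of its edge-cuts has size one or three. Contraction preserves this property.

For $T\subseteq V(G)$, a {\em $T$-join} is a set of edges whose vertices of odd degree are exactly those of $T$. A {\em $T$-cut} is an edge-cut with an odd number of vertices of $T$ on one side. A $T$-join meets an edge-cut in an odd number of edges if and only if it is a $T$-cut. If $T$ is the set of vertices of odd degree in $G$, the $T$-joins are called {\em parity subgraphs}; they are the complements of cycles.

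If $C$ is a circuit of $G$, a parity subgraph of $G/C$ extends to a parity subgraph of $G$ by edges of $C$ in exactly two ways, which are complementary in $C$. Hence, for every cycle $F$, each parity subgraph of $G/F$ extends to one of $G$ by edges of $F$.

\subsection{Splitting and expanding vertices}

To {\em split off} two ends at a vertex is to move them to a new vertex of degree two. We use the following case of a theorem of Zhang (see also~\cite[Lemma~2]{KKLNS}).

\begin{lemma}[Zhang~\cite{Zhang}]
\label{lm-split}
Let $v$ be a vertex of degree four or six in a $5$-odd-connected graph, and fix a cyclic order of the ends at $v$. Some two consecutive ends can be split off so that the graph remains $5$-odd-connected.
\end{lemma}

The next lemma is standard, cf.~\cite{KKLNS,SZ}. We include the proof because we need it in this exact form.

\begin{lemma}
\label{lm-cycle}
Let $G$ be a bridgeless graph with $m$ edges and minimum degree at least three. Then $G$ has a cycle $F$ that contains all loops and has an edge at every vertex, such that $G/F$ is $5$-odd-connected and $|E(G)\setminus F|\le m/3$.
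\end{lemma}

\begin{proof}
Let $e_0,e_1,e_2$ be ends at a vertex $v$ of degree at least four. For $i\in\{1,2\}$, split off $e_0$ and $e_i$ and join the new vertex to $v$ by a new edge. Only the new edge can be a bridge. If it is, then $e_0$ and $e_i$ form a loop or are the only ends at $v$ leading to some component of $G-v$. This cannot happen for both values of $i$. By repeating the step, we expand each vertex of $G$ into a tree and obtain a bridgeless cubic graph $G^*$.

By Edmonds' theorem~\cite{Edm}, the vector with all entries $1/3$ is a convex combination of perfect matchings of $G^*$. Each of them meets every cut of size three in at least one edge, and hence in exactly one. One of them, $M^*$, contains at most $m/3$ edges of $G$. Let $F$ consist of the loops of $G$ and the edges of $G$ not in $M^*$. Every cut of $G/F$ is a cut of $G^*$ contained in $M^*$, so $G/F$ is $5$-odd-connected. The $2$-factor $G^*\setminus M^*$ has a circuit through each of the trees, so $F$ has an edge at every vertex.
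\end{proof}

\subsection{Flows and covers}

A {\em parity coloring} is a partition of the edges into three parity subgraphs. This is the same as a nowhere-zero $\ZZ_2^2$-flow. We need two known results on such flows. The second was conjectured by Fan~\cite{Fan17} and is used only in Section~\ref{sec-mindegree}.

\begin{theorem}[Jaeger~\cite{Jae}]
\label{thm-jaeger}
Every $5$-odd-connected graph has a nowhere-zero $\ZZ_2^2$-flow.
\end{theorem}

\begin{theorem}[Song and Zhu~\cite{SZ}]
\label{thm-sz}
Let $C$ be a circuit of a graph $G$ such that $G/C$ has a nowhere-zero $\ZZ_2^2$-flow. Then $G$ has a $\ZZ_2^2$-flow that is non-zero outside $C$ and vanishes on fewer than $|C|/4$ edges of $C$.
\end{theorem}

A routine Kempe exchange balances the coloring given by Theorem~\ref{thm-jaeger}.

\begin{lemma}
\label{lm-balanced}
Every $5$-odd-connected graph has a parity coloring such that, at each vertex, the numbers of ends of any two colors differ by at most two.
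\end{lemma}

\begin{proof}
Let $d_i(v)$ be the number of ends of color $i$ at $v$, and choose a parity coloring minimizing $\sum_v\sum_i d_i(v)^2$. The differences $d_i(v)-d_j(v)$ are even. Suppose that $d_1(v)\ge d_2(v)+4$. In the cycle formed by the colors $1$ and $2$, split off at every vertex as many pairs of differently colored ends as possible. All degrees stay even, so some circuit passes through what remains of $v$. Exchange the two colors on this circuit. At each vertex $u$, the value $e=|d_1(u)-d_2(u)|$ either stays the same, or is at least two and becomes $|e-4|$. It decreases at $v$. This contradicts the choice of the coloring.
\end{proof}

A {\em zero set} of $G$ is the set of edges on which some $\ZZ_2^2$-flow vanishes. Equivalently, it is the complement of a union of two cycles. If $F$ is a cycle, then every parity subgraph $R$ of $G/F$ is a zero set of $G$: one cycle is $F$, and the other is the complement of an extension of $R$. In particular, $G\setminus R$ is bridgeless.

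The following lemma restates the covers used in~\cite{Fan94,KKLNS,SZ} in a common form.

\begin{lemma}
\label{lm-cover}
Let $G$ be a graph with $m$ edges, $X$ a zero set and $Y$ a parity subgraph disjoint from $X$. Then $G$ has a cover by three cycles of length $m+2|X|+|Y|$.
\end{lemma}

\begin{proof}
Write $E(G)\setminus X=Z_1\cup Z_2$ for cycles $Z_1$ and $Z_2$. Let $Z_3=Z_1\bigtriangleup Z_2$ and $Z=E(G)\setminus Y$. Each edge outside $X$ lies in exactly two of $Z_1,Z_2,Z_3$. Hence the three cycles $Z\bigtriangleup Z_i$ cover the edges of $X$ three times, the edges of $Y$ twice, and all other edges once.
\end{proof}

\subsection{Minimum joins}

Our estimates rest on the following theorem.

\begin{theorem}[Seb\H o~\cite{Sebo}]
\label{thm-sebo}
Consider a connected bipartite graph with edge weights $\pm1$ and no circuit of negative weight. Fix a vertex $x_0$, and let $\lambda(x)$ be the minimum weight of a path from $x_0$ to $x$. Then $|\lambda(x)-\lambda(y)|=1$ for every edge $xy$. Moreover, if $D$ is a component of the subgraph induced by $\{x:\lambda(x)\le i\}$ for some integer $i$, then exactly one negative edge leaves $D$ if $x_0\notin D$, and none if $x_0\in D$.
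\end{theorem}

Let $K$ be a connected graph with at least one edge, let $J$ be a $T$-join of minimum size, and let $N=E(K)\setminus J$. We write $d_J(v)$ and $d_N(v)$ for the degrees of $v$ in $J$ and $N$. Subdivide every edge once. Give weight $-1$ to both halves of each edge of $J$, and weight $+1$ to all other halves. By the minimality of $J$, no circuit is negative. Apply Theorem~\ref{thm-sebo} with $x_0\in V(K)$.

For $\min\lambda\le i\le\max\lambda$, the components induced by $\{x:\lambda(x)\le i\}$ are the {\em clusters of level $i$}. The {\em top} of such a cluster $D$ is the non-empty set of its vertices with $\lambda=i$. The clusters of level $i-1$ contained in $D$ are its {\em children}, and $D$ is their {\em parent}. The tops partition the vertex set of the subdivided graph. If $i$ is even, the top consists of vertices of $K$ and $D$ is a {\em vertex cluster}. If $i$ is odd, it consists of subdividing vertices and $D$ is an {\em edge cluster}.

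A cluster is {\em proper} if it does not contain $x_0$. Every proper cluster has a parent, and all its children are proper. Let $p(D)$ be the number of proper children of $D$.

For a vertex $x$, let $\sigma(x)$ be the total weight of the edges at $x$; thus $\sigma(v)=d_N(v)-d_J(v)$ for $v\in V(K)$. For a cluster $D$, let $\sigma(D)$ be the total weight of the edges leaving $D$. The edges incident with the top $A$ of $D$ are exactly those leaving $D$ and those leaving its children. Therefore
\begin{equation}
\sum_{x\in A}\sigma(x)=\sigma(D)+\sum_{D'\text{ child of }D}\sigma(D')\;,
\label{eq-sigma}
\end{equation}
and, if $D$ is a proper vertex cluster,
\begin{equation}
\sum_{v\in A}d_J(v)=p(D)+1\;.
\label{eq-children}
\end{equation}

For an edge cluster $E$, let $h(E)=\lfloor p(E)/2\rfloor$. The number of negative edges incident with the top of $E$ is even. Hence $p(E)=2h(E)+1$ if $E$ is proper, and $p(E)=2h(E)$ otherwise. In both cases, the top of $E$ contains the subdividing vertices of exactly $p(E)-h(E)$ edges of $J$. If $a$ denotes the number of proper vertex clusters, summing over the edge clusters gives
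\begin{equation}
|J|=a-\sum_E h(E)\;.
\label{eq-size}
\end{equation}

Both estimates below are proved by discharging on the clusters. For cubic graphs and $T=V(K)$, the first one is Petersen's theorem.

\begin{lemma}
\label{lm-bridgeless}
Let $K$ be a graph that has a $T$-join and no $T$-cut of size one. Let $t_0$ and $t_1$ be the numbers of vertices of $T$ of even and odd degree, respectively. Then $K$ has a $T$-join with at most $|E(K)|/2+(t_0-t_1)/4$ edges.
\end{lemma}

\begin{proof}
We may assume that $K$ is connected and has an edge, and we use the notation above. Let $\varepsilon(v)$ be $1$ for vertices of $T$ of even degree, $-1$ for those of odd degree, and $0$ for $v\notin T$. We have to show that
$$2|J|\le\sum_v\bigl(d_N(v)+\varepsilon(v)\bigr)\;.$$
Note that $d_N(v)+\varepsilon(v)=\sigma(v)+e(v)$, where $e(v)=d_J(v)+\varepsilon(v)$ is even and non-negative.

We first check that $\sigma(D)\ge0$ for every cluster $D$. This is clear if $D$ is not proper. If $D$ is proper, the edges of $K$ with exactly one half leaving $D$ form the cut of $K$ determined by $D\cap V(K)$. This cut contains exactly one edge of $J$, so it is a $T$-cut and has at least two edges.

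Give each vertex cluster the sum of $\sigma(v)+e(v)$ over its top, and give each edge cluster $E$ the charge $2h(E)$. Then every proper cluster $D$ with $\sigma(D)$ odd receives $1$ from its parent. By~(\ref{eq-size}), it suffices to show that all final charges are non-negative and that those of proper vertex clusters are at least $2$.

An edge cluster $E$ pays more than $2h(E)$ only if it is proper and all its $2h(E)+1$ children have $\sigma$ odd. Subdividing vertices have $\sigma=\pm2$, so in this case $\sigma(E)$ is odd by~(\ref{eq-sigma}), and $E$ receives the missing unit.

Let $D$ be a vertex cluster with top $A$ that pays $o$ children, and let $s=\sum_{v\in A}\sigma(v)$. By~(\ref{eq-sigma}), $s\ge o$, so the final charge is at least $\sum_{v\in A}e(v)$. It remains to consider a proper cluster with $e(v)=0$ for all $v\in A$. Each $v\in A$ then has $d_J(v)=0$, or has $d_J(v)=1$ and odd degree. In the latter case its degree is at least three, since no $T$-cut has size one. In both cases $\sigma(v)\ge d_J(v)$, so $s\ge p(D)+1\ge o+1$ by~(\ref{eq-children}). If $s=o+1$, then $\sigma(D)$ is odd by~(\ref{eq-sigma}) and $D$ receives a unit. The final charge is thus at least $2$.
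\end{proof}

If all degrees of $K$ are two or three and $T$ contains every vertex of degree three, the bound of Lemma~\ref{lm-bridgeless} equals
\begin{equation}
\frac{|V(K)|}{2}+\frac{t_0}{4}\;.
\label{eq-subcubic}
\end{equation}

\begin{lemma}
\label{lm-even}
Let $K$ be a graph with all degrees even, $J$ a minimum $T$-join and $N=E(K)\setminus J$. Let $S$ be a set of vertices of degree four that are incident with no loops. Call a vertex {\em tied} if four parallel edges join it to a vertex of $S$, and put
$$k(v)=\begin{cases}
0&\text{if $v$ is isolated,}\\
1&\text{if $d_J(v)=0<d_N(v)$, or $v\in S$ and $d_J(v)=1$,}\\
3&\text{if $d_J(v)=d_N(v)>0$, or $v$ is tied and $2\le d_J(v)<d_N(v)$,}\\
2&\text{otherwise.}
\end{cases}$$
Then
$$2|J|\le\sum_v\left(\frac{d_N(v)}{4}+\frac{k(v)}{2}\right)\;.$$
\end{lemma}

\begin{proof}
Again we may assume that $K$ is connected and has an edge. The inequality is equivalent to $3|J|\le\sum_v(k(v)+\sigma(v)/2)$. Every cluster is left by an even number of edges, at most one of them negative. Hence $\sigma(D)$ is even and non-negative for every cluster $D$.

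Give each vertex cluster the sum of $k(v)+\sigma(v)/2$ over its top, and give each edge cluster $E$ the charge $3h(E)$. Call a proper vertex cluster {\em poor} if its top is a single vertex $u\in S$ with $d_J(u)=1$. By~(\ref{eq-children}), such a cluster has no children and so consists of $u$ alone. Let $E$ be its parent. If $h(E)\ge1$, the poor cluster receives $1$ from $E$. If $h(E)=0$, it receives $1$ from the parent of $E$. In the latter case, $E$ is proper and has no other child, so it consists of $u$ and its four subdividing neighbors. Thus $\sigma(E)=2$, and all four edges of $K$ at $u$ lead to the top of the parent of $E$.

By~(\ref{eq-size}), it suffices to show that all final charges are non-negative and that those of proper vertex clusters are at least $3$. An edge cluster $E$ that pays has $h(E)\ge1$, and it pays at most $2h(E)+1\le3h(E)$.

Let $D$ be a vertex cluster with top $A$ that pays $o$ units. Each unit corresponds to a different proper child with $\sigma=2$. Hence $o\le p(D)$, and $o\le\sum_{v\in A}\sigma(v)/2$ by~(\ref{eq-sigma}). The final charge is therefore at least $\sum_{v\in A}k(v)$. It remains to consider a proper cluster for which this sum is at most $2$.

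Suppose that $|A|=2$. Both vertices have $k=1$, and so they satisfy $\sigma\ge2$ and $d_J\le1$. By~(\ref{eq-children}), $o\le1$, and the final charge is at least $2+2-1=3$.

Suppose that $A=\{v\}$. Then $d_J(v)\ge1$ by~(\ref{eq-children}) and $\sigma(v)\ge0$ by~(\ref{eq-sigma}). As $k(v)\ne3$, we get $\sigma(v)\ge2$. If $o\ge1$, then $v$ is tied and $d_J(v)\ge2$, which would give $k(v)=3$. Hence $D$ pays nothing and keeps at least $k(v)+1$. If $k(v)=1$, then $D$ is poor and receives one more unit.
\end{proof}

\section{Intermezzo}
\label{sec-intermezzo}

The tools above give a short proof of Fan's bound~\cite{Fan17} for cubic graphs. The argument also shows what has to be gained in the next section.

\begin{theorem}
Every bridgeless cubic graph $G$ with $m$ edges has a cycle cover of length at most $29m/18$.
\end{theorem}

\begin{proof}
The cycle $F$ from Lemma~\ref{lm-cycle} is a $2$-factor. Take a parity coloring of $G/F$ and let $R$ be its smallest color class, so $|R|\le m/9$. The graph $G\setminus R$ is bridgeless, and it has a $V(G)$-join, obtained by extending another color class. It has $2|R|$ vertices of degree two. By Lemma~\ref{lm-bridgeless} and~(\ref{eq-subcubic}), it has a $V(G)$-join $Y$ with $|Y|\le m/3+|R|/2$. Lemma~\ref{lm-cover} gives a cover of length at most $4m/3+5|R|/2\le29m/18$.
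\end{proof}

Without the term $|R|/2$ in the bound on $|Y|$, the length would be at most $14m/9$. We will remove a part of this term by local reductions, and compensate for the rest by choosing a smaller set $R$ with Lemma~\ref{lm-even}.

\section{Cubic graphs}
\label{sec-cubic}

The main lemma allows vertices of degree two, since they appear in Section~\ref{sec-mindegree}. Let $G$ be a graph with all degrees two or three, and let $F$ be a $2$-factor of $G$. The {\em degree} $d(C)$ of a circuit $C$ of $F$ is the number of its vertices of degree three. It equals the degree of the corresponding vertex of $G/F$. The circuit is {\em full} if all its vertices have degree three.

\begin{lemma}
\label{lm-main}
Let $G$ be a graph with all degrees two or three, let $F$ be a $2$-factor such that $H=G/F$ is $5$-odd-connected, and let $M=E(G)\setminus F$. Let $q$ be the number of circuits of $F$ that are not full and have degree at most six. There are a parity subgraph $R$ of $H$ and a parity subgraph $Y$ of $G$ such that $R\cap Y=\emptyset$ and
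$$2|R|+|Y|\le\frac{|V(G)|}{2}+\frac{2|M|}{3}+\frac q2\;.$$
\end{lemma}

\begin{proof}
We construct three pairs $(R_i,Y_i)$ and show that the bound holds on average. Note that no circuit of $F$ has degree one or three.

\medskip
{\bf The coloring.}
Call a circuit of $F$ {\em short} if it is full and has length two, four or six. Using Lemma~\ref{lm-split} with the cyclic orders given by $F$, split the vertices of $H$ that correspond to short circuits into vertices of degree two. Apply Lemma~\ref{lm-balanced} to the resulting graph. This gives a parity coloring $M_1,M_2,M_3$ of $H$, balanced as in Lemma~\ref{lm-balanced} at every circuit that is not short. Give each vertex of $G$ of degree three the color of its edge in $M$.

The splittings partition the vertices of each short circuit into non-crossing monochromatic {\em pairs}. (Such patterns on $6$-circuits are also used in~\cite{Luk}.) A short circuit is of {\em type I} if its vertices can be partitioned into monochromatic pairs of consecutive vertices, and in that case we use such a partition from now on. Any other short circuit can be written as $v_1\ldots v_6$ with the pairs $\{v_6,v_1\}$, $\{v_3,v_4\}$ and $\{v_2,v_5\}$. The color of $v_2$ differs from those of $v_1$ and $v_3$, as otherwise the circuit would be of type I. The circuit is of {\em type II} if $v_1$ and $v_3$ have different colors, and of {\em type III} if they have the same color.

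\medskip
{\bf The sets $R_i$.}
Fix $i\in\{1,2,3\}$. Let $K_i$ be obtained from $H\setminus M_i$ by splitting the vertex of each short circuit into vertices of degree two according to its pairs. We make one exception: a circuit of type III with no vertex of color $i$ is not split.

All degrees of $K_i$ are even. If $T$ is the set of vertices of odd degree in $H$, each of the other two color classes is a $T$-join of $K_i$. Let $R_i$ be a minimum $T$-join of $K_i$. It is a parity subgraph of $H$ disjoint from $M_i$.

We apply Lemma~\ref{lm-even} to $K_i$ and $R_i$, with $S$ the set of vertices that have degree four in $K_i$ and degree five in $H$. These vertices have no loops, since $H$ has no cut of size one or three.

\medskip
{\bf The sets $Y_i$.}
Call a vertex of $G$ {\em marked} if it is incident with $R_i$, and let $\rho_i(C)$ be the number of marked vertices of a circuit $C$ of $F$. No marked vertex has color $i$. If $C$ is split in $K_i$, its marked vertices form a union of pairs. Put
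$$\varphi_i(C)=\begin{cases}
0&\text{if $C$ is of type I or II, or of type III with $v_2$ of color $i$,}\\
1/4&\text{if $C$ is a full circuit of length five,}\\
\rho_i(C)/4&\text{otherwise.}
\end{cases}$$
We claim that $G$ has a parity subgraph $Y_i$ disjoint from $R_i$ such that
\begin{equation}
|Y_i|\le\frac{|V(G)|}{2}+\sum_C\varphi_i(C)\;.
\label{eq-Y}
\end{equation}

Let $U$ be the set of vertices of degree three in $G$. We are looking for a $U$-join of the bridgeless graph $G\setminus R_i$. One such join, $Y^0$, is obtained by extending $M_i$ by edges of $F$. The vertices of $U$ of degree two in $G\setminus R_i$ are the marked ones. We eliminate some of them by three reductions. In each reduction, a $U$-join of the new graph yields a $U$-join of the old one, and the number of added edges is half the number of vertices lost.

\begin{enumerate}
\item[(a)] A short circuit with all vertices marked is a component of $G\setminus R_i$ and has a perfect matching. Delete it.
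\item[(b)] Let $u$ and $v$ be consecutive marked vertices of a circuit that has at least two unmarked vertices. Replace the path $xuvy$ by an edge $xy$. A join containing $xy$ is lifted using $xu$ and $vy$, and any other join is lifted using $uv$.
\item[(c)] Let $C$ be of type II, with exactly $v_2$ and $v_5$ marked. Contract the paths $v_1v_2v_3$ and $v_4v_5v_6$ to vertices $x$ and $y$ of $U$, and delete the edge $v_6v_1$. Now $x$ and $y$ have degree three, and $v_3v_4$ has become an edge $xy$. For any join of the new graph, exactly one of $v_1$ and $v_3$ has even degree in it, and we join this vertex to $v_2$. The vertex $v_5$ is handled in the same way.
\end{enumerate}

Consider a circuit covered by the first line of the definition of $\varphi_i$. Either (c) applies to it, or its marked vertices can be partitioned into pairs of consecutive vertices and are all removed by (a) or (b). A full circuit of length five has one or three marked vertices. If it has three, two of them are consecutive and (b) applies. After these reductions, at most $4\sum_C\varphi_i(C)$ marked vertices remain.

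We next check that the reduced graph has a $U$-join and no $U$-cut of size one. The only edges that can have become bridges are the edges $xy$ from (c), each of which has lost a parallel edge. In (c), the vertex $v_2$ does not have color $i$, so $i$ is the color of $\{v_6,v_1\}$ or of $\{v_3,v_4\}$. We may therefore choose $Y^0$ to meet $C$ in $\{v_2v_3,v_4v_5\}$ or in $\{v_1v_2,v_5v_6\}$, respectively. Then $Y^0$ yields a $U$-join of the reduced graph that avoids all the edges $xy$ from (c). So none of them is a $U$-cut.

Lemma~\ref{lm-bridgeless} in the form~(\ref{eq-subcubic}), followed by undoing the reductions, gives~(\ref{eq-Y}).

\medskip
{\bf The estimate.}
For a circuit $C$ of $F$, let
$$w_i(C)=\varphi_i(C)+\sum_u\left(\frac{d_N(u)}{4}+\frac{k(u)}{2}\right)\;,$$
where $u$ ranges over the vertices of $K_i$ arising from $C$, and $d_N$ and $k$ are as in Lemma~\ref{lm-even}. Let $w(C)=w_1(C)+w_2(C)+w_3(C)$. By Lemma~\ref{lm-even} and~(\ref{eq-Y}), some $i$ satisfies
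$$2|R_i|+|Y_i|\le\frac{|V(G)|}{2}+\frac13\sum_Cw(C)\;.$$
Since $\sum_Cd(C)=2|M|$, it suffices to prove that $w(C)\le d(C)+3/2$ for the $q$ circuits from the statement, and that $w(C)\le d(C)$ for all other circuits.

We use two observations. First, a vertex of $K_i$ arising from a pair has $(d_J,d_N,k)$ equal to $(0,2,1)$ or $(2,0,2)$, so it contributes exactly $1$ to $w_i(C)$. Second, if $C$ is represented by a single vertex $u$ of $K_i$ and $\varphi_i(C)=\rho_i(C)/4$, then
\begin{equation}
w_i(C)=\frac{\deg_{K_i}(u)}{4}+\frac{k(u)}{2}\;.
\label{eq-unsplit}
\end{equation}

{\em Circuits of types I and II.} Each pair appears in two of the graphs $K_i$, and $\varphi_i(C)=0$ for all $i$. Hence $w(C)=d(C)$.

{\em Circuits of type III.} If $i$ is the color of $v_2$, then $w_i(C)=2$. If $i$ is the color of $v_1$, then $w_i(C)\le1+1/2$. For the third color, $C$ is represented by a vertex $u$ of degree six with $d_J(u)$ even. This vertex is not tied. Indeed, four edges joining it to a vertex of degree five in $H$ would leave an odd cut of size at most $6+5-8=3$ around the two vertices. Hence $k(u)\le2$, and $w_i(C)\le5/2$ by~(\ref{eq-unsplit}). In total, $w(C)\le6$.

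{\em Full circuits of length five.} One color appears three times, and the other two once each. For the first color, $(d_J,d_N,k)=(1,1,3)$ and $w_i(C)=2$. For each of the other two, the vertex belongs to $S$, and $(d_J,d_N,k)$ is $(1,3,1)$ or $(3,1,2)$. Both possibilities give $w_i(C)=3/2$. Hence $w(C)=5$.

{\em The remaining circuits.} Let $d=d(C)$, let $u$ be the corresponding vertex of $H$, and let $\kappa$ be the sum of the three values of $k(u)$. The degrees of $u$ in $K_1,K_2,K_3$ add up to $2d$, so $w(C)=(d+\kappa)/2$ by~(\ref{eq-unsplit}). We need $\kappa\le d$ for $d\ge7$, and $\kappa\le d+3$ for $d\le6$. Since $\kappa\le9$, we may assume that $d\le8$.

The coloring is balanced at $u$, which determines the three degrees up to order. As $d_J(u)\equiv d\pmod2$, we have $k(u)\le2$ in each of the following cases: $d$ is even and the degree is two; $d$ is odd and the degree is four; $d$ is even, the degree is six and $u$ is not tied. We obtain the following table, in which only the last column needs a further argument.
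\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$d$ & $0$ & $2$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline
degrees in the graphs $K_i$ & $0,0,0$ & $2,2,0$ & $4,2,2$ & $4,4,2$ & $4,4,4$ & $6,4,4$ & $6,6,4$\\
\hline
upper bound on $\kappa$ & $0$ & $4$ & $7$ & $7$ & $9$ & $7$ & $8$\\
\hline
\end{tabular}
\end{center}

Let $d=8$, so the colors appear four, two and two times at $u$. We show that $u$ is tied in at most one of the graphs $K_i$. If $u$ is joined in $K_i$ by four parallel edges to a vertex $u'\in S$, then three of these edges have the same color. This must be the color that appears four times at $u$. If this happens for two values of $i$, the vertex $u'$ is therefore the same for both. But then all five edges at $u'$ lead to $u$, and the cut around $\{u,u'\}$ in $H$ is odd and has size at most $8+5-10=3$. This is impossible, so $\kappa\le3+2+3=8$.
\end{proof}

\begin{theorem}
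\label{thm-cubic}
Every bridgeless cubic graph $G$ with $m$ edges has a cover by three cycles of length at most $14m/9$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lm-main} to the $2$-factor from Lemma~\ref{lm-cycle}. Here $|V(G)|=2m/3$, $|M|=m/3$ and $q=0$, so $2|R|+|Y|\le m/3+2m/9$. The set $R$ is a zero set of $G$, and Lemma~\ref{lm-cover} gives a cover of length at most $14m/9$.
\end{proof}

\section{Graphs with minimum degree three}
\label{sec-mindegree}

For general degrees we combine three covers. The first two, and the ratio $5:1$ in which they are combined, are those of Song and Zhu~\cite{SZ}. We estimate them in terms of the number of vertices, so that the estimate improves when there are vertices of large degree. The third cover comes from Lemma~\ref{lm-main} and is best when the graph is close to cubic.

\begin{theorem}
\label{thm-mindegree}
Every bridgeless graph $G$ with $m$ edges and minimum degree at least three has a cover by three cycles of length at most $43m/27$.
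\end{theorem}

\begin{proof}
Let $n=|V(G)|$, let $F$ be the cycle from Lemma~\ref{lm-cycle}, and let $M=E(G)\setminus F$. Let $c$ be the number of components of $F$, which is the number of vertices of $G/F$. Call a component of $F$ {\em irregular} if it contains a circuit whose length is not $1$ modulo $4$, and let $s$ be the number of irregular components.

Contract $F$ one circuit at a time. That is, let $G_0=G$ and $G_j=G_{j-1}/C_j$ for $j=1,\ldots,t$, where $C_j$ is a circuit of $G_{j-1}$ formed by edges of $F$, and $G_t=G/F$. Let $\ell_j$ be the length of $C_j$, so that $\sum_j(\ell_j-1)=n-c$. We start each irregular component with a circuit whose length is not $1$ modulo $4$. Then at least $s$ of the numbers $\ell_j$ are not $1$ modulo $4$.

\medskip
{\bf The first cycle cover.}
By Theorem~\ref{thm-jaeger}, the empty set is a zero set of $G_t$. Suppose that $X\subseteq F$ is a zero set of $G_j$. Theorem~\ref{thm-sz}, applied to $G_{j-1}\setminus X$ and $C_j$, extends $X$ to a zero set of $G_{j-1}$ by at most $\lfloor(\ell_j-1)/4\rfloor$ edges of $C_j$. We eventually obtain a zero set of $G$ contained in $F$. Lemma~\ref{lm-cover} with $Y=M$ gives a cover of length
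$$L_1\le m+|M|+2\sum_j\left\lfloor\frac{\ell_j-1}{4}\right\rfloor\;.$$

\medskip
{\bf The second cycle cover.}
Take two classes of a parity coloring of $G/F$ and delete circuits from them until they are forests. This gives disjoint parity subgraphs $R$ and $R'$ of $G/F$ with at most $c$ edges each. Extend $R'$ to a parity subgraph $Y$ of $G$ by undoing the contractions, each time choosing the smaller of the two extensions. Lemma~\ref{lm-cover} with $X=R$ gives a cover of length
$$L_2\le m+3c+\sum_j\left\lfloor\frac{\ell_j}{2}\right\rfloor\;.$$

For $\ell$ congruent to $1$, $2$, $3$ and $0$ modulo $4$, the difference
$$\frac{\ell-1}{2}-\frac53\left\lfloor\frac{\ell-1}{4}\right\rfloor-\frac16\left\lfloor\frac{\ell}{2}\right\rfloor$$
equals $0$, $1/3$, $5/6$ and $7/6$, respectively. Consequently,
\begin{equation}
\frac56L_1+\frac16L_2\le m+\frac56|M|+\frac c2+\frac{n-c}{2}-\frac s3=m+\frac56|M|+\frac n2-\frac s3\;.
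\label{eq-12}
\end{equation}

\medskip
{\bf The third cycle cover.}
We turn each component $B$ of $F$ into a circuit. Discard the loops of $B$, except that one loop is kept if $B$ has a single vertex. Take an Euler tour of what remains. For a vertex $v$ of $B$, let $a(v)\ge1$ be the number of passages of the tour through $v$, and let $b(v)$ be the number of ends of $M$ at $v$.

Make every passage a separate copy of $v$. If $b(v)>a(v)$, stretch one of these copies into a path with $b(v)-a(v)$ new edges. The tour has become a circuit with $\mu(v)=\max\{a(v),b(v)\}$ copies of $v$. Attach the ends of $M$ at $v$ to distinct copies.

The resulting graph $G'$ has all degrees two or three. The new circuits form a $2$-factor $F'$ with $G'/F'=G/F$. Let $R$, $Y$ and $q$ be as in Lemma~\ref{lm-main} for $G'$ and $F'$. Then $R$ is a zero set of $G$, and $Y\cap E(G)$ is a parity subgraph of $G$ disjoint from $R$. By Lemma~\ref{lm-cover}, $G$ has a cover of length
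$$L_3\le m+\frac12\sum_v\mu(v)+\frac23|M|+\frac q2\;.$$

The degree of $v$ in $G$ is $2a(v)+b(v)$ plus twice the number of loops discarded at $v$, and it is at least three. It follows that $\mu(v)\le\deg(v)-2$. Equality holds only if no loop was discarded at $v$, and either $a(v)=1\le b(v)$, or $a(v)=2$ and $b(v)=0$. Let $q'$ be the number of components of $F$ containing a vertex with $\mu(v)\le\deg(v)-3$. Then $\sum_v\mu(v)\le2m-2n-q'$.

We claim that $q\le q'+s$. Let $B$ be a component whose circuit in $F'$ is not full and has degree at most six, and suppose that $\mu(v)=\deg(v)-2$ for all vertices $v$ of $B$. Since the circuit is not full, some vertex has $a(v)=2$. Thus $B$ has more than one vertex, and so it has no loops. All degrees in $B$ are two or four. At most six vertices have degree two in $B$, because each of them has $b(v)\ge1$.

Suppose that $B$ is not irregular. Then all its circuits are odd and have length at least five. A bridgeless graph without even circuits has only circuits as blocks. As $B$ has a vertex of degree four, it has two end blocks, and each contains at least four vertices of degree two in $B$. This contradiction shows that $B$ is irregular, and proves the claim. Therefore
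\begin{equation}
L_3\le2m-n+\frac23|M|+\frac s2\;.
\label{eq-3}
\end{equation}

Finally, add (\ref{eq-12}) and (\ref{eq-3}) with the weights $2/3$ and $1/3$. The terms with $n$ cancel, and $|M|\le m/3$ gives
$$\frac59L_1+\frac19L_2+\frac13L_3\le\frac43m+\frac79|M|-\frac{s}{18}\le\frac{43m}{27}\;.$$
The shortest of the three covers has the required length.
\end{proof}

\end{document}
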